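\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Imm}{\mathrm{Im}\,}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Complex curves and the order of jet determination in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $d$ and $\ell$, we construct an $\ell$-nondegenerate generic submanifold of finite type and codimension $d$ whose automorphisms are not determined by jets of order less than $\ell\lceil d/2\rceil$. Hence the bound $\ell(d+1)$ of Baouendi, Ebenfelt and Rothschild is optimal up to a factor of two. We then prove that, at a generic point of a real-analytic submanifold of finite type, $2$-jet determination can fail only if the submanifold is foliated by complex curves. In particular, the conclusion of the Chern-Moser Theorem holds on a dense open subset of every compact real-analytic generic submanifold of finite type, in any codimension and with no assumption on the Levi map.
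\end{abstract}

\section{Introduction}
Let $M\subset\C^N$ be a real-analytic generic submanifold of codimension $d\ge1$. For $p\in M$, let $\Aut(M,p)$ be the group of germs of biholomorphisms that fix $p$ and send $M$ into itself. We say that \emph{$k$-jet determination holds at $p$} if two elements of $\Aut(M,p)$ with the same $k$-jet are equal. For hypersurfaces there is the following classical result, which goes back to Cartan and Tanaka.

\begin{thm}\cite{CM}
If $d=1$ and the Levi form of $M$ at $p$ is non-degenerate, then $2$-jet determination holds at $p$.
\end{thm}

In arbitrary codimension, Baouendi, Ebenfelt and Rothschild \cite{BER1} proved that jets of order $\ell(d+1)$ suffice if $M$ is of finite type and $\ell$-nondegenerate at $p$; see also \cite{Za}. Here $\ell=1$ means that the Levi map has trivial kernel. Meylan \cite{Me} and Gregorovi\v c and Meylan \cite{GM} discovered that $2$-jets need not suffice, even for quadrics. Their examples of codimension $m^2+1$ require jets of order $2m$. Two questions arise. How large can the order be? And which geometric property of $M$ allows it to exceed $2$?

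The first part of this paper deals with the first question. Let $j(d,\ell)$ be the least $k$ such that $k$-jet determination holds at every $\ell$-nondegenerate point of finite type in codimension $d$. We prove the left inequality in
\[
\ell\,\lceil d/2\rceil\ \le\ j(d,\ell)\ \le\ \ell\,(d+1)
\]
(Theorem \ref{linear}). So the order grows linearly with the codimension, whereas it grows like $2\sqrt d$ in the examples of \cite{GM}. Linear growth already occurs for submanifolds of CR dimension $2$ with non-degenerate Levi map. It also occurs for locally homogeneous submanifolds (Theorem \ref{homog}).

The second part deals with the second question. We show that every connected $M$ of finite type has a dense open subset on which \emph{$2$-jet determination fails only where $M$ is foliated by complex curves} (Theorem \ref{dich}). Moreover, at such points the failure is accounted for, up to one derivative, by shears $(x,y)\mapsto(x,y+f(x))$, which are the automorphisms found in \cite{GM}. No condition on the Levi map is imposed. The theorem applies to all compact submanifolds of finite type, and it gives a statement at every point for locally homogeneous ones (Corollary \ref{nocurves}). A version for smooth submanifolds follows (Theorem \ref{smooth}).

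The earlier results on $2$-jet determination in higher codimension that are closest to ours concern Levi generating submanifolds with non-degenerate Levi map. We refer to Bertrand and Meylan \cite{BM}, Beloshapka \cite{Be} and Tumanov \cite{Tu1,Tu2}. The condition in \cite{Tu2} covers, in particular, Levi maps without null vectors. Aminev and Beloshapka \cite{AB} describe the dimensions in which exceptional quadrics exist. For Levi degenerate hypersurfaces, see \cite{ELZ} and \cite{KM}.

Several ideas used below come from elsewhere. Adding an equation that is linear in new variables is the device of \cite{GM}. Our use of Hankel determinants was suggested by the distributions that Doubrov and Zelenko \cite{DZ} build from secant varieties of rational normal curves. The identity $R\tau=0$ in Lemma \ref{hankel} is a known invariance property of these determinants \cite{La}. Locating symmetries of high order in the radical is a classical argument in the graded setting \cite{KMO,MN}.

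Section 2 contains the examples. In Section 3 we recall the facts on infinitesimal automorphisms that we need, and we produce abelian ideals. In Section 4 we use these ideals to construct complex curves. Section 5 contains the homogeneous examples, and ends with the two questions that we leave open.

\section{The Examples}
Recall that $M$ is of \emph{finite type} at $p$ if the $(1,0)$ and $(0,1)$ vector fields tangent to $M$, together with their iterated brackets, span $\C T_pM$. Let $\rho_1,\dots,\rho_d$ be defining functions of $M$. Then $M$ is \emph{$\ell$-nondegenerate} at $p$ if $\ell$ is the least integer such that the gradients $\partial\rho_j$ and their derivatives of order at most $\ell$ along tangent $(0,1)$ vector fields span $\C^N$ at $p$.

Fix $K\ge1$. We identify $c=(c_0,\dots,c_{K-1})\in\C^K$ with
\[
E=c_0+c_1\lambda+\dots+c_{K-1}\lambda^{K-1}\in\C[\lambda]/(\lambda^K).
\]
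For $j\ge0$, define holomorphic vector fields $P_j,Q_j,R_j$ on $\C^K$ by
\[
P_jE=\lambda^j,\qquad Q_jE=\lambda^jE,\qquad R_jE=\lambda^jE^2.
\]
They are zero for $j\ge K$. Fields denoted by the same letter commute, and
\begin{equation}\label{sl2}
[P_i,Q_j]=P_{i+j},\qquad[P_i,R_j]=2Q_{i+j},\qquad[Q_i,R_j]=R_{i+j}.
\end{equation}
We have $P_j=\partial/\partial c_j$ for $j<K$. The field $R:=R_1$ satisfies $Rc_n=\sum_{a+b=n-1}c_ac_b$. Its flow
\[
\Phi_s(E)=\frac{E}{1-s\lambda E}
\]
is polynomial in $(s,c)$ and fixes $c_0$. Put $m=\lceil K/2\rceil$ and
\[
\tau(c)=\begin{cases}\det(c_{i+j})_{0\le i,j<m}&\text{if }K=2m-1,\\ \det(c_{i+j+1})_{0\le i,j<m}&\text{if }K=2m.\end{cases}
\]
This is a nonzero homogeneous polynomial of degree $m$ with real coefficients.

\begin{lem}\label{hankel}
The following holds:
\begin{enumerate}
\item if $K$ is odd, then $R\tau=0$ and $P_0^2\tau=0$;
\item if $K$ is even, then $P_0\tau=0$ and $R^2\tau=0$.
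\end{enumerate}
\end{lem}
\begin{proof}
The variable $c_0$ occupies one entry of the matrix if $K$ is odd, and none if $K$ is even. This gives the claims about $P_0$.

Put $c_{-1}=0$ and $H_s=(c_{i+j+s})_{i,j\ge0}$, of size $m$ for $s=0,1$ and of size $m+1$ for $s=-1$. Let $B$ be the strictly lower triangular matrix of the same size with $B_{ik}=c_{i-k-1}$ for $k<i$. Consider the products $c_ac_b$ with $a+b=i+j+s-1$. The entry $(BH_s)_{ij}$ is the sum of those with $j+s\le b\le i+j+s-1$. The entry $(H_sB^t)_{ij}$ is the sum of those with $0\le b\le j-1$. Therefore
\begin{gather*}
RH_0=BH_0+H_0B^t,\qquad RH_1=BH_1+H_1B^t+\gamma\gamma^t,\\
RH_{-1}=BH_{-1}+H_{-1}B^t-\eta\eta^t,
\end{gather*}
where $\gamma=(c_0,\dots,c_{m-1})^t$ and $\eta$ is the first column of $H_{-1}$. Since $\mathrm{tr}\,B=0$, the terms with $B$ do not contribute to the derivative of the determinant. Thus $R\det H_0=0$. The matrix $H_{-1}$ is $H_1$ bordered by $\gamma$, with $0$ in the corner. Hence
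\[
R\det H_1=\gamma^t\adj(H_1)\gamma=-\det H_{-1}.
\]
Finally, $R\det H_{-1}=-\eta^t\adj(H_{-1})\eta=-c_{-1}\det H_{-1}=0$.
\end{proof}

Let $(z,u,v)\in\C\times\C^{K-1}\times\C^{K-1}$, and let $M_0\subset\C^{2K-1}$ be given by
\begin{equation}\label{base}
(z,\bar v)=\Phi_{\bar z}(z,u).
\end{equation}
The first component of \eqref{base} is trivial. The others have the form $\bar v_j=u_j+O(2)$. So, near $0$, $M_0$ is generic of codimension $2K-2$ and CR dimension $1$. We use $c=(z,\bar v)\in\C^K$ as coordinates on $M_0$, so that $(z,u)=\Phi_{-\bar c_0}(c)$.

\begin{lem}\label{type}
The submanifold $M_0$ is of finite type at $0$.
\end{lem}
\begin{proof}
Put $L_j=P_j+\bar R_{j+1}$ and $T_j=Q_j-\bar Q_j$. The field $\bar L_0=\bar P_0+R$ annihilates $v_j=\bar c_j$ for $j\ge1$. It also annihilates $\Phi_{-\bar c_0}(c)$, because $\Phi$ is the flow of $R$. Hence it spans the $(0,1)$ bundle of $M_0$. By \eqref{sl2},
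\begin{equation}\label{br}
[L_i,\bar L_j]=2T_{i+j+1},\qquad[L_i,T_j]=L_{i+j},\qquad[L_i,L_j]=[T_i,T_j]=0.
\end{equation}
So the Lie algebra generated by $L_0$ and $\bar L_0$ contains all the $L_j$ and $\bar L_j$. Their values at $0$ are $\partial/\partial c_j$ and $\partial/\partial\bar c_j$.
\end{proof}

\begin{lem}\label{identity}
There are holomorphic polynomials $f,g$ on $\C^{2K-1}$, with no terms of degree less than $K$, such that
\[
g+\bar zf=|\tau(c)|^2\quad\text{on }M_0.
\]
\end{lem}
\begin{proof}
On $M_0$ we have $\tau(c)=\tau(\Phi_{\bar z}(z,u))$ and $\overline{\tau(c)}=\tau(\bar z,v)$. We expand both in $\bar z$ by Lemma \ref{hankel}. If $K=2m-1$, then
\[
|\tau(c)|^2=\tau(z,u)\,\big(\tau(0,v)+\bar z\,(P_0\tau)(0,v)\big).
\]
Here $g$ is homogeneous of degree $2m$ (or zero) and $f$ of degree $2m-1$. If $K=2m$, then
\[
|\tau(c)|^2=\big(\tau(z,u)+\bar z\,(R\tau)(z,u)\big)\,\tau(0,v).
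\]
Here $g$ is homogeneous of degree $2m$ and $f$ of degree $2m+1$.
\end{proof}

The next proposition turns such an identity into an automorphism.

\begin{prop}\label{ext}
Let $M_0$ be any real-analytic generic submanifold through $0$ of CR dimension $1$ and codimension $e\ge0$, of finite type at $0$. Let $z$ be a holomorphic function with $z(0)=0$ and $dz\ne0$ on $T^c_0M_0$. For $\ell\ge1$, put
\begin{equation}\label{M}
M=\Big\{(Z,y,w)\in M_0\times\C^\ell\times\C:\ \Imm\Big(w+\sum_{j=1}^\ell y_j\bar z^j\Big)=0\Big\}.
\end{equation}
Then:
\begin{enumerate}
\item $M$ is generic of codimension $e+1$ and CR dimension $\ell+1$, and it is of finite type and $\ell$-nondegenerate at $0$;
\item if $a_0,\dots,a_\ell$ are holomorphic functions of $Z$ such that $\sum_{j=0}^\ell a_j\bar z^j$ is real on $M_0$, then $M$ is preserved by the shear
\[
(Z,y,w)\mapsto(Z,\ y_1+a_1(Z),\dots,y_\ell+a_\ell(Z),\ w+a_0(Z)).
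\]
\end{enumerate}
\end{prop}
\begin{proof}
Claim (2) is immediate, and so are genericity and the dimensions. The new equation is $\rho=0$, where $\rho=w-\bar w+\sum(y_j\bar z^j-\bar y_jz^j)$. Let $\bar L$ be the $(0,1)$ field on $M_0$ with $\bar L\bar z=1$. The $(0,1)$ bundle of $M$ is spanned by
\[
\bar V_0=\bar L+\Big(\sum jy_j\bar z^{j-1}\Big)\frac{\partial}{\partial\bar w},\qquad
\bar V_j=\frac{\partial}{\partial\bar y_j}-z^j\frac{\partial}{\partial\bar w},\quad1\le j\le\ell.
\]
These fields, their conjugates and their brackets project onto the complexified tangent space of $M_0\times\C^\ell$ at $0$. The kernel of the projection is spanned by $[V_1,\bar V_0]=\partial/\partial w+\partial/\partial\bar w$. So $M$ is of finite type at $0$.

Next,
\[
\partial\rho=dw+\sum\bar z^j\,dy_j-\Big(\sum j\bar y_jz^{j-1}\Big)dz.
\]
At $0$ this gives $\partial\rho=dw$, $\bar V_1\partial\rho=-dz$, and $\bar V_0^j\partial\rho=j!\,dy_j$ for $1\le j\le\ell$. Together with the gradients of the defining functions of $M_0$, these covectors span the whole space. Derivatives of order less than $\ell$ have no $dy_\ell$ component at $0$. So $M$ is $\ell$-nondegenerate at $0$.
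\end{proof}

\begin{thm}\label{linear}
For all $d,\ell\ge1$ there is a real-algebraic generic submanifold $M$ of codimension $d$, of finite type and $\ell$-nondegenerate at $0$, with a polynomial automorphism $F\ne\mathrm{id}$ such that
\[
F(Z)=Z+O\big(|Z|^{\ell\lceil d/2\rceil}\big).
\]
If $d$ is odd, $M$ can be taken of CR dimension $\ell+1$.
\end{thm}
\begin{proof}
Let $d=2K-1$, and let $M$ be given by \eqref{base} and \eqref{M}. Put $a_j=\binom\ell jg^{\ell-j}f^j$, with $f,g$ as in Lemma \ref{identity}. Each $a_j$ vanishes at $0$ to order at least $\ell K$. On $M_0$ we have $\sum a_j\bar z^j=|\tau(c)|^{2\ell}$, which is real and not identically zero. So Lemma \ref{type} and Proposition \ref{ext} give the result.

For $d=2K$, take the product of this example with the hypersurface $\Imm w'=|z'|^2$ in $\C^2$.
\end{proof}

\begin{rem}
For odd $d$, the order $\ell(d+1)/2$ is exactly half of the bound in \cite{BER1}. The examples with $K>1$ are not Levi generating. For $K=3$ and $\ell=1$, the automorphism is the time one flow of
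\[
(zu_2-u_1^2)\Big(v_2\frac{\partial}{\partial y_1}-v_1^2\frac{\partial}{\partial w}\Big).
\]
\end{rem}

\section{Infinitesimal automorphisms and abelian ideals}
Let $\hol(M,p)$ be the real Lie algebra of germs at $p$ of holomorphic vector fields whose flows, for real time, preserve $M$. We view the value $X(q)$ of such a field at $q\in M$ as a vector in $T_qM\subset\C^N$. We use the following result.

\begin{thm}\cite[Theorems 1 and 4]{BER1}\label{ber}
Let $M$ be of finite type and $\ell$-nondegenerate at $p$, and let $r=\ell(d+1)$. Then $j^r_p$ embeds $\Aut(M,p)$ as a real algebraic subgroup of the group of invertible $r$-jets. Moreover, there is a real-analytic map $\Psi(Z,\Lambda)$, holomorphic in $Z$ and defined near $(p,j^r_p\mathrm{id})$, such that $F=\Psi(\cdot,j^r_pF)$ for all $F\in\Aut(M,p)$ whose jet is close to $j^r_p\mathrm{id}$.
\end{thm}

\begin{lem}\label{field}
In the situation of Theorem \ref{ber}, the following holds:
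\begin{enumerate}
\item $\dim\hol(M,p)$ is bounded in terms of $N$ and $r$;
\item if $k$-jet determination fails at $p$ for some $k\ge1$, then $\hol(M,p)$ contains a nonzero field vanishing at $p$ to order at least $k+1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $X\in\hol(M,p)$ has zero $r$-jet, then its flow has the $r$-jet of the identity, so $X=0$. This proves (1).

For (2), let $F\ne\mathrm{id}$ have the $k$-jet of the identity. Then $\Lambda=j^r_pF$ is unipotent and nontrivial. The curve $\Lambda^t=\exp(t\log\Lambda)$ is polynomial in $t$. It lies in the algebraic group $j^r_p\Aut(M,p)$ for integer $t$, hence for all real $t$. The derivative of $\Psi(\cdot,\Lambda^t)$ at $t=0$ belongs to $\hol(M,p)$. Its $r$-jet is $\log\Lambda$, which is nonzero and has no terms of order at most $k$.
\end{proof}

Let $\fg$ be a finite dimensional real Lie algebra, and let $\fn$ be its largest nilpotent ideal. Recall that $\fn$ consists of the elements $X$ of the radical of $\fg$ for which $\ad X$ is nilpotent \cite[Section 3.8]{Va}. Put $\fn_1=\fn$ and $\fn_{i+1}=[\fn,\fn_i]$, and let
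\[
\fa_i:=\text{the center of }\fn_i.
\]
The $\fa_i$ are abelian ideals of $\fg$, and only finitely many of them are nonzero. They depend only on the abstract Lie algebra $\fg$, and not on a base point.

\begin{prop}\label{ideal}
Let $\fg$ be a finite dimensional real Lie algebra of germs at $p$ of holomorphic vector fields. Suppose that a nonzero $X\in\fg$ vanishes at $p$ to order at least $k+1$, where $k\ge2$. Then some $\fa_i$ contains a nonzero field vanishing at $p$ to order at least $k$.
\end{prop}
\begin{proof}
Let $\fg^j$ be the subspace of fields vanishing at $p$ to order at least $j$, with $\fg^j=\fg$ for $j\le0$. Then $[\fg^a,\fg^b]\subset\fg^{a+b-1}$. By analyticity and finite dimensionality, $\fg^j=0$ for large $j$.

Since $X\in\fg^3$, the map $\ad X$ sends $\fg^j$ into $\fg^{j+2}$. For every $Y\in\fg$, the map $\ad X\circ\ad Y$ then sends $\fg^j$ into $\fg^{j+1}$. So both maps are nilpotent, and $X$ lies in the kernel of the Killing form. By Cartan's criterion this kernel is a solvable ideal. Hence $X$ lies in the radical, and therefore $X\in\fn$.

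If $[\fn,X]=0$, then $X\in\fa_1$ and we are done. Otherwise, let $i$ be the largest index with $[\fn_i,X]\ne0$. Choose $Z\in\fn_i$ with $Y:=[Z,X]\ne0$. Then $Y\in\fn_{i+1}\cap\fg^k$. For $W\in\fn_{i+1}$, both $W$ and $[W,Z]$ lie in $\fn_{i+1}$, so both commute with $X$. Hence
\[
[W,Y]=[[W,Z],X]+[Z,[W,X]]=0,
\]
that is, $Y\in\fa_{i+1}$.
\end{proof}

\section{The construction of complex curves}
For a subspace $\fa\subset\hol(M,p)$ and $q\in M$ near $p$, we write $\fa(q)=\{Y(q):Y\in\fa\}$. This is a real subspace of $T_qM$.

\begin{prop}\label{curves}
Let $M$ be of finite type at $p$, and let $\fa\subset\hol(M,p)$ be a finite dimensional abelian subalgebra. Assume that the dimensions of $\fa(q)$ and of $\fa(q)+i\fa(q)$ are constant for $q\in M$ near $p$. Then:
\begin{enumerate}
\item there are holomorphic coordinates $(x,y)\in\C^{N-s}\times\C^s$ centered at $p$ in which every element of $\fa$ has the form $\sum f_j(x)\,\partial/\partial y_j$;
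\item if a nonzero element of $\fa$ vanishes at $p$, then in these coordinates a neighborhood of $p$ in $M$ is foliated by open pieces of complex affine subspaces of positive dimension.
\end{enumerate}
\end{prop}
\begin{proof}
Let $s=\dim_\C(\fa(p)+i\fa(p))$, and choose $Y_1,\dots,Y_s\in\fa$ that are linearly independent over $\C$ at $p$. They commute, so there are coordinates in which $Y_j=\partial/\partial y_j$. For $Y\in\fa$, the holomorphic tensor $Y\wedge Y_1\wedge\dots\wedge Y_s$ vanishes on $M$ near $p$. As $M$ is generic, it vanishes identically. Thus $Y=\sum f_j\,\partial/\partial y_j$. The relations $[Y_j,Y]=0$ show that $f=(f_1,\dots,f_s)$ depends only on $x$. This proves (1).

Let $V(x)\subset\C^s$ be the real subspace formed by the values $f(x)$ as $Y$ runs through $\fa$. It contains $\R^s$. The flow of $Y$ is $(x,y)\mapsto(x,y+tf(x))$. So, for $(x,y)\in M$, the submanifold $M$ contains a neighborhood of $(x,y)$ in $\{x\}\times(y+V(x))$. By assumption, $\dim V(x)$ is constant along $M$.

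Suppose that this dimension equals $s$. Then $V(x)=\R^s$ along $M$, so every $f_j$ is real on $M$. A real CR function is annihilated by the $(1,0)$ and $(0,1)$ fields, and hence by their brackets. Since $M$ is of finite type, each $f_j$ is constant on $M$, and therefore constant. So no nonzero element of $\fa$ vanishes at $p$.

Under the hypothesis of (2) we therefore have $\dim V(x)>s$. Then $W(x)=V(x)\cap iV(x)$ is a complex subspace of constant complex dimension $\dim V(x)-s>0$. These spaces form a real-analytic distribution on $M$. The pieces of $\{x\}\times(y+W(x))$ are integral manifolds of it through every point.
\end{proof}

\begin{thm}\label{dich}
Let $M\subset\C^N$ be a connected real-analytic generic submanifold which is of finite type at some point. There is a dense open subset $M'\subset M$ with the following property. Suppose that $k$-jet determination fails at $p\in M'$ for some $k\ge2$. Then there are holomorphic coordinates $(x,y)$ centered at $p$ such that:
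\begin{enumerate}
\item a neighborhood of $p$ in $M$ is foliated by open pieces of complex affine subspaces of positive dimension;
\item $\Aut(M,p)$ contains a shear $(x,y)\mapsto(x,y+f(x))$, where $f\not\equiv0$ vanishes at $0$ to order at least $k$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 11.5.1]{BER2}, either $M$ is holomorphically degenerate at every point, or it is finitely nondegenerate on a dense open subset.

In the first case, near every point there is a nonzero holomorphic vector field $Y$ such that both $Y$ and $iY$ are tangent to $M$. Let $M'$ be the set of points at which such a field can be chosen not to vanish. It is open, and it is dense because $M$ is generic. Near $p\in M'$ we straighten $Y$ to $\partial/\partial y$. Then $M$ is a product with the $y$-line, and (1) and (2) are clear.

In the second case, the points at which $M$ is both finitely nondegenerate and of finite type form a dense open set $M_1$. The function $q\mapsto\dim\hol(M,q)$ is lower semicontinuous, since a basis of germs extends to a neighborhood and stays independent there by analyticity. It is locally bounded on $M_1$ by Lemma \ref{field}. Hence it is locally constant on a dense open set $M_2\subset M_1$.

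Each point of $M_2$ thus has a neighborhood $U$ in $M$, and one finite dimensional Lie algebra $\fg$ of holomorphic fields defined near $U$, such that $\fg=\hol(M,q)$ for all $q\in U$. Let $\fa_i\subset\fg$ be the abelian ideals of Section 3. The finitely many functions $\dim\fa_i(q)$ and $\dim(\fa_i(q)+i\fa_i(q))$ are lower semicontinuous and bounded. So they are all locally constant on a dense open subset of $U$. Let $M'$ be the union of these subsets.

Suppose that $k$-jet determination fails at $p\in M'$. By Lemma \ref{field} and Proposition \ref{ideal}, some $\fa_i$ contains a nonzero field $Y$ vanishing at $p$ to order at least $k$. Proposition \ref{curves}, applied to $\fa_i$, gives the coordinates and (1). The time one flow of $Y$ gives (2).
\end{proof}

We call $M$ \emph{locally homogeneous} if its germs at any two points are biholomorphically equivalent.

\begin{cor}\label{nocurves}
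Let $M$ be as in Theorem \ref{dich}, and assume that no nonempty open subset of $M$ is foliated by complex submanifolds of positive dimension. Then $2$-jet determination holds on a dense open subset of $M$. If $M$ is locally homogeneous, it holds at every point.

The assumption is satisfied if $M$ is compact, and also if $M$ has CR dimension $1$.
\end{cor}
\begin{proof}
Only the last sentence needs proof. A compact real-analytic subset of $\C^N$ contains no complex curve \cite{DF}. In CR dimension $1$, such a foliation would make $T^cM$ integrable on an open set. This is impossible, since $M$ is of finite type on a dense set.
\end{proof}

\begin{rem}
The sphere shows that $2$-jets cannot be replaced by $1$-jets. A foliation by complex curves does not by itself force failure, as the indefinite hyperquadrics show.
\end{rem}

The homogeneous case yields a result at a prescribed point of a smooth submanifold. We call $p$ \emph{regular} if, for each $j$, the brackets of length at most $j$ of sections of $T^cM$ span a space of constant dimension near $p$. Every Levi generating point is regular, and for such points the next theorem follows from \cite{Tu2}.

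\begin{thm}\label{smooth}
Let $M$ be a smooth generic submanifold, and let $p$ be a regular point of finite type. Assume that the Levi map satisfies $\mathcal L_p(v,v)\ne0$ for all $v\ne0$. Then germs at $p$ of smooth CR diffeomorphisms of $M$ are determined by their $2$-jets at $p$.
\end{thm}
\begin{proof}
Take privileged coordinates at $p$ for the distribution $T^cM$, with weighted dilations $\delta_t$; see \cite[Sections 4 and 5]{Bel}. Let $L_a$ be a frame of $(1,0)$ fields. The fields $L_a^t=t\,\delta_t^*L_a$ extend smoothly to $t=0$. Since $p$ is regular, the $L^0_a$ are left invariant on a graded nilpotent group. They commute, because $[L_a,L_b]$ is a combination of the $L_c$.

So the $L^0_a$ define a homogeneous real-analytic CR manifold $\hat M$ of finite type, with the same Levi map as $M$ at $p$. It embeds locally as a generic submanifold, and its real-analytic CR maps extend holomorphically \cite{BER2}. It contains no complex curve, since a tangent vector to one would be a null vector. By Corollary \ref{nocurves}, $2$-jet determination holds for $\hat M$.

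Let $F$ be a CR diffeomorphism of $M$ with the $2$-jet of the identity at $p$. It preserves $T^cM$, hence also the weighted order of functions at $p$. So $F_t=\delta_t^{-1}F\delta_t$ extends smoothly to $t=0$, and $F_t$ preserves the span of the $L_a^t$. The Taylor coefficients of $F_t-\mathrm{id}$ in $t$ are polynomials made of monomials of the Taylor series of $F-\mathrm{id}$. Hence they vanish to order at least $3$. In particular, $F_0$ is an automorphism of $\hat M$ with trivial $2$-jet, so $F_0=\mathrm{id}$.

If the Taylor series of $F$ is not the identity, then $F_t=\mathrm{id}+t^\mu Y+O(t^{\mu+1})$ with $\mu\ge1$ and $Y\ne0$. The equality
\[
F_t^*L^t_a=L^t_a+t^\mu[Y,L^0_a]+O(t^{\mu+1})
\]
shows that $[Y,L_a^0]$ lies in the span of the $L_b^0$. Thus $Y$ is a nonzero infinitesimal automorphism of $\hat M$ vanishing to order at least $3$, a contradiction.

So $F$ has the Taylor series of the identity. Now $M$ is $1$-nondegenerate and of finite type near $p$. On such manifolds, smooth CR diffeomorphisms are determined by a finite jet at a point \cite{KZ}. Hence $F=\mathrm{id}$.
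\end{proof}

\section{Homogeneous examples of arbitrarily high order}
Theorem \ref{linear} concerns a single point. We now show that, when complex curves are present, an order proportional to $\ell d$ may be needed at every point.

\begin{thm}\label{homog}
For all $d,\ell\ge1$ there is a locally homogeneous real-analytic generic submanifold of codimension $d$, of finite type and $\ell$-nondegenerate, at no point of which the automorphisms are determined by jets of order less than $\ell\lceil d/3\rceil$.
\end{thm}
\begin{proof}
After taking products with at most two copies of $\Imm w'=|z'|^2$, we may assume that $d=3K-2$. Consider, on the submanifold \eqref{base}, the fields $L_j,\bar L_j$ for $0\le j<K$ and $T_j$ for $1\le j<K$. They are linearly independent over $\C$. By \eqref{br} they span a Lie algebra, which is generated by $L_0$ and $\bar L_0$. The real vector fields in it form a real Lie algebra $\fm$ of dimension $3K-1$.

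Let $G$ be a Lie group with Lie algebra $\fm$. It acts locally on the right on $M_0$. The orbit map $\pi$ of the point $0$ is a submersion near the identity, and it relates each left invariant field to the corresponding element of $\fm$. The left invariant field $\bar L_0$ defines on $G$ a CR structure of CR dimension $1$ and of finite type, for which $\pi$ is a CR map.

Embed a neighborhood of the identity as a generic submanifold $\tilde M_0\subset\C^{3K-2}$ through $0$, of codimension $3K-3$. Then $\pi$ and the left translations extend holomorphically. We pull back the functions $z,f,g$ by $\pi$ and keep their names. As before, $f$ and $g$ vanish at $0$ to order at least $K$, and $g+\bar zf$ is real on $\tilde M_0$ and not identically zero. Let $M$ be obtained from $\tilde M_0$ by \eqref{M}. The proof of Theorem \ref{linear} shows that $M$ has codimension $3K-2$ and has all the stated properties at $0$.

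It remains to check that $M$ is locally homogeneous near $0$. We have $L_0z=1$ and $\bar L_0z=0$, so every left invariant field sends $z$ to a constant. Hence a left translation changes $z$ into $z+b$ for a constant $b$. It lifts to $M$ by the linear change $(y,w)\mapsto(\tilde y,\tilde w)$ defined by the identity
\[
\tilde w+\sum\tilde y_j(\xi+\bar b)^j=w+\sum y_j\xi^j
\]
of polynomials in $\xi$. Moreover, Proposition \ref{ext} applies to the real functions $\beta\bar z^j+\bar\beta z^j$ with $\beta\in\C$, and to real constants. The resulting shears act transitively on the fibers of $M\to\tilde M_0$.
\end{proof}

\begin{rem}
By \cite[Theorem 5]{BER1}, jets of order $(d+1)(N-d)\le(N+1)^2/4$ suffice at generic points of a holomorphically nondegenerate submanifold of finite type. The example above with $d=3K-2$ and $\ell=3K$ lies in $\C^N$ with $N=6K-1$. It needs jets of order at least $(N+1)^2/12$ at every point. So the optimal order at generic points grows quadratically with the ambient dimension.
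\end{rem}

\begin{rem}
Two questions remain open here. First, we have not closed the factor of two between the bounds for $j(d,\ell)$. Second, we do not know whether $2$-jet determination holds at \emph{every} point of finite type of a real-analytic submanifold without complex curves. The proof of Theorem \ref{dich} gives no information at points where the orbits of the ideals $\fa_i$ drop in dimension.
\end{rem}

\end{document}
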